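\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{int}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{$h$-vectors of Gorenstein polytopes with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Gorenstein polytope $P$ of dimension $d$ has a
unimodal Ehrhart $h$-vector if every lattice point in the interior
of $(d+3)P$ is a sum of $d+3$ lattice points of $P$. This extends
the theorem of Bruns and R\"omer on polytopes with a regular
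unimodular triangulation and its generalization to integrally closed
polytopes by Adiprasito, Papadakis and Petrotou. It follows from a
theorem on normal monoid algebras that bounds the differences of
consecutive entries of the $h$-vector for every lattice polytope.
The number $d+3$ is optimal for the underlying Lefschetz property.
Moreover, it is not enough for unimodality that the lattice points
of all sufficiently large multiples of $P$ decompose: we construct
very ample reflexive polytopes whose $h$-vectors have arbitrarily
many peaks.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subseteq\R^d$ be a lattice polytope of dimension $d$, set
$n=d+1$, and let $E(P,k)$ be the number of lattice points in $kP$.
By Ehrhart's theorem,
$$
\sum_{k\in\N}E(P,k)t^k=\frac{h_0+h_1t+\dots+h_st^s}{(1-t)^{n}},
\qquad h_s\neq0,
$$
and $h(P)=(h_0,\dots,h_s)$ is the \emph{(Ehrhart) $h$-vector} of $P$,
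also known as the $h^*$-vector. We put $h_i=0$ for $i<0$ and $i>s$.
The vector is \emph{unimodal} if $h_0\le\dots\le h_j\ge\dots\ge h_s$
for some $j$. This paper is about two questions:
\begin{enumerate}
\item
Which lattice points of the multiples $kP$ must be sums of lattice
points of $P$ in order that a symmetric $h$-vector be unimodal?
\item
Does it suffice that all of them are, for all large $k$?
\end{enumerate}

We recall the algebraic setting; see \cite{BG} or \cite{BH}. The
lattice points in the cone over $P\times\{1\}\subseteq\R^n$ form a
normal affine monoid $E(P)$, graded by the last coordinate. We
identify its elements of degree $k$ with the lattice points of $kP$.
For a field $K$, the algebra $K[E(P)]$ has the Hilbert function
$E(P,-)$. It is Gorenstein exactly when $h(P)$ is symmetric, and
exactly when the elements of $E(P)$ in the interior of the cone form
a set $y+E(P)$. Then $P$ is called \emph{Gorenstein}, and
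\emph{reflexive} if moreover $\deg y=1$.

A \emph{hole} of $P$ is an element of $E(P)$ that is not a sum of
elements of degree~$1$. The polytope is \emph{integrally closed} (or
has the integer decomposition property) if it has no holes, and it is
\emph{very ample} if it has only finitely many. An
\emph{$M$-sequence} is the Hilbert function of a graded algebra
generated in degree~$1$.

Bruns and R\"omer \cite[Theorem 1]{BR}, extending work of
Athanasiadis \cite{At}, showed that
$$
g(P)=(1,h_1-h_0,\dots,h_{\lfloor s/2\rfloor}-h_{\lfloor s/2\rfloor-1})
$$
is an $M$-sequence if $P$ is Gorenstein and has a regular unimodular
triangulation. In particular, $h(P)$ is then unimodal. Adiprasito,
Papadakis and Petrotou \cite{APP} proved the same for all integrally
closed Gorenstein polytopes, as conjectured (for unimodality) by
Ohsugi and Hibi and announced with Steinmeyer in \cite{APPS}. Their
theorem has since been extended to $F$-pure Gorenstein algebras in
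characteristic~$2$ \cite{AKOPP}, and Hibi and Miyashita \cite{HM}
obtained unimodality for integrally closed nearly Gorenstein
polytopes. These results concern algebras generated in degree~$1$.
Some hypothesis on the holes is needed, since Musta\c{t}\u{a} and
Payne \cite{MP} found reflexive polytopes with a nonunimodal
$h$-vector. Without the Gorenstein property, unimodality fails for
very ample polytopes \cite{HKN} and even for integrally closed ones
\cite{Fe}.

Our answer to (i) is that one only has to look at the interior of a
single multiple of $P$.

\begin{thm}\label{main_pol}
Let $P$ be a Gorenstein polytope of dimension $d$ such that the
interior of $(d+3)P$ contains no hole. Then
$1=h_0\le h_1\le\dots\le h_{\lfloor s/2\rfloor}$, so that $h(P)$ is
unimodal. More precisely, $g(P)$ is the Hilbert function of a graded
residue class ring of $K[E(P)]$ for a suitable field $K$. It is an
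$M$-sequence if, in addition, $P$ has no holes of degree $\le s/2$.
\end{thm}

The hypothesis is much weaker than integral closedness. Every lattice
polytope is a face of a polytope that satisfies it (Proposition
\ref{faces}), and the theorem covers $h$-vectors that belong to no
integrally closed polytope (Remark \ref{notM}). For Gorenstein
polytopes with arbitrary holes we bound $h_k-h_{k+1}$ by the number
of certain interior holes (Corollary \ref{gor}).

It is natural to hope that $d+3$ can be replaced by ``all
sufficiently large $k$'', so that Theorem \ref{main_pol} would
include all very ample Gorenstein polytopes. This is question (ii),
and the answer is negative. A \emph{peak} of $h(P)$ is a maximal run
of equal consecutive entries whose two neighbors are smaller. Thus
$h(P)$ is unimodal if and only if it has only one peak.

\begin{thm}\label{main_ex}
There are very ample reflexive polytopes $P_m$ of dimension $2m+2$,
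$m\ge1$, such that the number of peaks of $h(P_m)$ tends to infinity
with $m$.
\end{thm}

Theorem \ref{main_pol} is derived from Theorem \ref{mainthm} in
Section~2, which holds for every lattice polytope. It exhibits
monomials in the ideal generated by $n+1$ generic linear forms. The
method, differentiation with respect to generic coefficients in
characteristic~$2$, is due to Papadakis and Petrotou \cite{PP} and
was brought to lattice polytopes in \cite{APPS,APP}. We use it in the
form given by Hibi and Miyashita \cite{HM}; see Remark \ref{credit}.
Section~3 draws the consequences for $h$-vectors, including an
extension of the theorem on nearly Gorenstein polytopes.

Section~4 contains the polytopes $P_m$. Their $h$-vectors oscillate
because the alternating sum of the entries is much larger than the
largest entry. The same construction shows that the Lefschetz property
behind Theorem \ref{main_pol} fails if $d+3$ is replaced by $d+4$.
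It also yields a very ample polytope with a nonunimodal $h$-vector in
dimension $5$, the smallest possible; the example in \cite{HKN} has
dimension $58$.

\section{Normal monoid algebras}

Let $M=E(P)\subseteq\Z^n$ for an arbitrary lattice polytope $P$. We
write $M_k$ for the set of elements of degree $k$, and $\relint(M)$
for the set of elements in the interior of the cone $\cn(M)$. Let
$\sigma_1,\dots,\sigma_r$ be the support forms of $\cn(M)$, that is,
the primitive integral linear forms that are nonnegative on $M$ and
define its facets. For $x\in\Z^n$ and $b\in\Z$, the notation
$\sigma(x)\ge b$ means that $\sigma_i(x)\ge b$ for all $i$. Thus $M$
is defined by $\sigma(x)\ge0$, and $\relint(M)$ by $\sigma(x)\ge1$.

Since $h(P)$ does not depend on the field, we are free to take
$$
K=\F_2(t_{ip}:0\le i\le n,\ p\in M_1)
$$
with indeterminates $t_{ip}$. In $R=K[M]$ we consider the linear
forms
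$$
\theta_i=\sum_{p\in M_1}t_{ip}X^p,\qquad i=0,\dots,n,
$$
and the ideals $\Theta=(\theta_1,\dots,\theta_n)$ and
$\Theta^{[2]}=(\theta_1^2,\dots,\theta_n^2)$. For $b\in\Z$ let
$I_b\subseteq K[\Z^n]$ be spanned by the monomials $X^x$ with
$\sigma(x)\ge b$. Then $I_0=R$ and $I_aI_b\subseteq I_{a+b}$. We set
$$
\omega=I_1,\qquad A=R/\Theta,\qquad \Omega=\omega/\Theta\omega .
$$

\begin{lem}\label{standard}
\leavevmode
\begin{enumerate}
\item $R$ is Cohen--Macaulay with graded canonical module $\omega$.
\item One has $\Omega_n\cong K$, and for every $i$ multiplication
gives a perfect pairing $A_i\times\Omega_{n-i}\to\Omega_n$ between
vector spaces of dimension $h_i$.
\item The smallest degree of an element of $\relint(M)$ is $n-s$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) consists of the theorems of Hochster and of Danilov and
Stanley \cite[Theorem 6.3.5]{BH}. The ring $R$ has dimension $n$ and
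is finite over the subalgebra generated by $R_1$. So the generic
forms $\theta_1,\dots,\theta_n$ are a system of parameters, hence a
regular sequence, and $\dim_KA_i=h_i$. Furthermore
$\Omega(n)$ is the canonical module of the artinian algebra $A$,
which is its graded $K$-dual \cite[Section 3.6]{BH}. This gives (ii).
Since $\omega$ and $\Omega$ begin in the same degree, (iii) follows.
\end{proof}

Our main result on monoid algebras requires neither the Gorenstein
property nor any assumption on the holes.

\begin{thm}\label{mainthm}
Let $x\in M$, and let $p=p_0+\dots+p_n$ be a sum of $n+1$ (not
necessarily distinct) elements of $M_1$.
\begin{enumerate}
\item If $\sigma(2x-p)\ge-1$, then $X^x\in(\theta_0,\dots,\theta_n)R$.
\item If $\sigma(2x-p)\ge1$, then
$X^x\in(\theta_0,\dots,\theta_n)\omega$.
\end{enumerate}
\end{thm}

The characteristic enters through two lemmas. The first replaces
generic linear forms by monomials, and the second extracts square
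roots.

\begin{lem}\label{derive}
Let $u\in I_b$ with $\theta_0u\in\Theta I_b$, and let $p$ be as in
Theorem \ref{mainthm}. Then $X^pu^2\in\Theta^{[2]}I_{2b}$.
\end{lem}

\begin{proof}
Multiplication by $\theta_1\cdots\theta_nu$ yields an equation
$$
\theta_0\theta_1\cdots\theta_nu^2=\sum_{i=1}^n\theta_i^2f_i,
\qquad f_i\in I_{2b}.
$$
Let $\partial_i$ be the derivation of $K[\Z^n]$ that differentiates
the coefficients with respect to $t_{ip_i}$. It maps $I_{2b}$ into
itself. It annihilates all monomials $X^x$, all squares, and the
$\theta_j$ with $j\neq i$, whereas $\partial_i\theta_i=X^{p_i}$.
Applying $\partial=\partial_0\cdots\partial_n$ we obtain
$X^pu^2=\sum_i\theta_i^2\,\partial f_i$.
\end{proof}

\begin{lem}\label{root}
If $f\in K[\Z^n]$ and $f^2\in\Theta^{[2]}\omega$, then
$f\in\Theta\omega$.
\end{lem}

\begin{proof}
The squarefree monomials in the $t_{ip}$ are a basis of $K$ over its
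subfield of squares. For $\lambda\in K$ let $\rho(\lambda)$ be the
square root of the coefficient of the basis element $1$ in $\lambda$,
and extend $\rho$ to $K[\Z^n]$ by
$$
\rho\Bigl(\sum_x\lambda_xX^x\Bigr)=\sum_x\rho(\lambda_{2x})X^x .
$$
This map is additive, $\rho(1)=1$, and $\rho(g^2g')=g\rho(g')$ for
all $g,g'$. Since $\sigma(2x)\ge1$ implies $\sigma(x)\ge1$, it maps
$\omega$ into $\omega$. So $f^2=\sum_i\theta_i^2f_i$ with
$f_i\in\omega$ gives $f=\sum_i\theta_i\rho(f_i)\in\Theta\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Set $a=0$ in case (i) and $a=1$ in case (ii), and let $b=1-a$. The
hypothesis says that $X^{2x-p}\in I_{2a-1}$, and it implies
$X^x\in I_a$. Let $N=I_a/\Theta I_a$ and $N'=I_b/\Theta I_b$. These
are the modules $A$ and $\Omega$ in some order. With $q=\deg x$,
Lemma \ref{standard}(ii) shows that $\theta_0N_{q-1}\subseteq N_q$ is
the orthogonal complement of the kernel of
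$$
\theta_0:N'_{n-q}\to N'_{n-q+1}.
$$
It is therefore enough to show $X^xu\in\Theta\omega$ for every
$u\in I_b$ with $\theta_0u\in\Theta I_b$. By Lemma \ref{derive},
$$
(X^xu)^2=X^{2x-p}\cdot X^pu^2\in
\Theta^{[2]}I_{2a-1}I_{2b}\subseteq\Theta^{[2]}\omega,
$$
and Lemma \ref{root} finishes the proof.
\end{proof}

\begin{rem}\label{credit}
Lemmas \ref{derive} and \ref{root} are the two steps in the proof of
\cite[Lemma 3.3]{HM}, which is stated for algebras generated in
degree~$1$ and was in turn inspired by \cite{APP}. The
Parseval--Rayleigh identity of \cite{APP} holds for all lattice
polytopes, and that paper also discusses what can be done without
integral closedness. What we add at this point is a criterion for a
single monomial in terms of the support forms. The slack in the
inequality $\sigma(2x-p)\ge-1$ is what allows us to ignore all holes
on the boundary.
\end{rem}

\section{Gorenstein polytopes}

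We keep the notation of Section~2. Let $D$ be the set of sums of
$n+1$ elements of $M_1$. An element of $M$ of degree $\ge n+1$ that
is not a hole lies in $D+M$. The monomials left out by Theorem
\ref{mainthm} correspond to the sets
\begin{align*}
U_q&=\{x\in M_q:\text{there is no $p\in D$ with }\sigma(2x-p)\ge-1\},\\
W_q&=\{x\in M_q\cap\relint(M):\text{there is no $p\in D$ with }
\sigma(2x-p)\ge1\}.
\end{align*}

\begin{cor}\label{general}
For every lattice polytope $P$, the cokernel of
$\theta_0:A_{q-1}\to A_q$ has dimension at most $|U_q|$, and the
kernel of $\theta_0:A_k\to A_{k+1}$ has dimension at most
$|W_{n-k}|$. In particular,
$$
h_q-h_{q-1}\le|U_q|\qquad\text{and}\qquad h_k-h_{k+1}\le|W_{n-k}|.
$$
\end{cor}

\begin{proof}
By Theorem \ref{mainthm}(i), the cokernel is spanned by the $X^x$
with $x\in U_q$. The kernel is dual to the cokernel of
$\theta_0:\Omega_{n-k-1}\to\Omega_{n-k}$, and by Theorem
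\ref{mainthm}(ii) the latter is spanned by the $X^x$ with
$x\in W_{n-k}$.
\end{proof}

\begin{cor}\label{gor}
Let $P$ be Gorenstein with $\relint(M)=y+M$, and let $0\le k<s/2$.
Then the dimension of the kernel of $\theta_0:A_k\to A_{k+1}$, and
hence $h_k-h_{k+1}$, is at most
$$
|\{x\in M_{s-k}: y+2x\text{ is a hole}\}|.
$$
\end{cor}

\begin{proof}
Since $\deg y=n-s$, the elements of $\relint(M)$ of degree $n-k$ are
the $y+x$ with $x\in M_{s-k}$. The point $y+2x$ has degree
$n+s-2k\ge n+1$. If it is not a hole, then $y+2x-p\in M$ for some
$p\in D$. Hence $2(y+x)-p\in\relint(M)$, and $y+x\notin W_{n-k}$.
\end{proof}

For example, a reflexive polytope has a unimodal $h$-vector if no
element of the form $2x$, $x\in M$, is a hole. To reduce the
hypothesis to a single degree we use a well-known argument.

\begin{lem}\label{cara}
If $x\in M$ has degree $>n$, then there is $p\in M_1$ such that
$x-p\in M$, and such that $x-p\in\relint(M)$ if $x\in\relint(M)$.
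Consequently, if $k\ge n$ and there is no hole in $kP$ (respectively,
in its interior), then the same holds for $(k+1)P$.
\end{lem}

\begin{proof}
By Carath\'eodory's theorem, $x=\sum_j\lambda_jp_j$ with at most $n$
terms, $p_j\in M_1$ and $\lambda_j>0$. As $\sum_j\lambda_j>n$, we may
assume $\lambda_1>1$. Then $x-p_1$ is a combination of the same
points with positive coefficients. So it lies in $M$, and on exactly
the same facets as $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_pol}]
By Lemma \ref{cara}, $\relint(M)$ contains no hole of degree
$\ge d+3=n+2$. If $k+1\le s/2$ and $x\in M_{s-k}$, then $y+2x$ lies in
$\relint(M)$ and has degree $n+s-2k\ge n+2$. Corollary \ref{gor} now
gives the Lefschetz property
\begin{equation}\label{lef}
\theta_0:A_k\to A_{k+1}\quad\text{is injective for }k+1\le s/2.
\end{equation}
Therefore $B=A/\theta_0A$ satisfies $\dim_KB_i=h_i-h_{i-1}$ for
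$i\le s/2$, and $g(P)$ is the Hilbert function of $B/B_{>s/2}$. This
algebra is generated in degree~$1$ if $P$ has no holes of degree
$\le s/2$.
\end{proof}

The ring $R$ is \emph{nearly Gorenstein} if the ideal
$\omega\cdot(R:\omega)$ contains all homogeneous elements of positive
degree. For integrally closed $P$ the next corollary is due to Hibi
and Miyashita \cite[Corollary 1.2]{HM}, and we follow their way of
factoring the elements of degree~$1$.

\begin{cor}\label{nearly}
If $R$ is nearly Gorenstein and $(d+2)P$ contains no hole, then
$h_0\le\dots\le h_{\lceil s/2\rceil}\ge\dots\ge h_s$.
\end{cor}

\begin{proof}
By Lemma \ref{cara} every element of $M$ of degree $\ge n+1$ lies in
$D+M$. The modules $\omega$ and $R:\omega$ are spanned by monomials.
So every $p\in M_1$ can be written as
$$
p=f+f',\qquad f\in\relint(M),\quad f'+\relint(M)\subseteq M .
$$
Each $\sigma_i$ takes the value $1$ on $\relint(M)$ (see the proof of
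\cite[Lemma 2]{BR}), whence $\sigma(f')\ge-1$. We may assume
$\deg f=n-s$. Indeed, choose $f_0\in\relint(M)$ of degree $n-s$. If
$\deg f>n-s$, then $f_0+f'\in M$ has degree $\le0$. Thus $f'=-f_0$
and $\relint(M)=f_0+M$, and we can use $p=f_0+(p-f_0)$ instead.

Let $2k<s$, and let $x\in\relint(M)$ have degree $n-k$. Then
$\deg2x>n$, so $2x-p\in\relint(M)$ for some $p\in M_1$. The element
$2x-f=(2x-p)+f'$ lies in $M$ and has degree $n+s-2k\ge n+1$. Hence
$2x\in D+\relint(M)$, and $W_{n-k}=\emptyset$.

Now let $2q\ge s+2$ and $x\in M_q$. Since $A_{2q}=0$, we have
$2x-p\in M$ for some $p\in M_1$. The element $2x-f'=(2x-p)+f$ lies in
$M$ and has degree $2q-1+n-s\ge n+1$. Hence $2x\in D+f'+M$, and
$U_q=\emptyset$. It remains to apply Corollary \ref{general}.
\end{proof}

Faces of integrally closed polytopes are integrally closed. In
contrast, the hypothesis of Theorem \ref{main_pol} puts no
restriction on the faces. The proof uses iterated wedges, as in
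\cite{HaM}.

\begin{prop}\label{faces}
Every lattice polytope $F$ is isomorphic to a face of a Gorenstein
polytope that has no hole in the interior of any of its multiples.
\end{prop}

\begin{proof}
Replace $F\subseteq\R^e$ by $\conv(F\times\{0\},S\times\{1\})$, where
$S\subseteq\R^e$ is the unit simplex. Then we may assume that the
submonoid $N$ of $M=E(F)\subseteq\Z^n$ generated by $M_1$ generates
the group $\Z^n$. Since $M$ is a finite union of translates of $N$,
there is $f\in M$ with $f+M\subseteq N$, and we can take
$f\in\relint(M)$. Let $J$ be a disjoint union of sets $J_1,\dots,J_r$
with $|J_i|=\sigma_i(f)$, and set
$$
M'=\Bigl\{(x,\alpha)\in\Z^n\times\N^J:
\sum_{j\in J_i}\alpha_j=\sigma_i(x)\text{ for }i=1,\dots,r\Bigr\},
$$
graded by $\deg x$. This is a normal affine monoid, and
$\relint(M')=(f,\mathbf 1)+M'$, where $\mathbf 1=(1,\dots,1)$.

If $x=\sum_lp_l$ with $p_l\in M_1$, then the restriction of $\alpha$
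to $J_i$ can be split into nonnegative integer vectors with
coordinate sums $\sigma_i(p_l)$. So $(x,\alpha)$ is a sum of elements
of degree~$1$ whenever $x\in N$. This applies to a multiple of every
element of $M'$, whence $M'\cong E(P')$ for a Gorenstein lattice
polytope $P'$. It also applies to every element of $\relint(M')$,
because $f+M\subseteq N$. Finally, setting all but one of the
$\alpha_j$ in each $J_i$ equal to $0$ defines a face of $M'$
isomorphic to $M$.
\end{proof}

\section{Very ample polytopes}

Fix integers $m,c\ge1$. Let $L$ be the free abelian group with basis
$z$, $a_0,\dots,a_m$, $e_0,\dots,e_m$. We define $b_0,\dots,b_m$ by
\begin{equation}\label{rel1}
a_i+b_i=z+ce_i,\qquad i=0,\dots,m,
\end{equation}
and let $T$ be the monoid generated by $z$ and all $a_i,b_i,e_i$. In
the case $c=m$ we also consider $L^+=L\oplus\Z w$, define $v$ by
\begin{equation}\label{rel2}
v+z+e_1+\dots+e_m=3w,
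\end{equation}
and let $T^+$ be generated by $T$, $v$ and $w$. The relations are
homogeneous for the bigrading $\delta=(\delta_1,\delta_2)$ given by
$$
\delta(a_i)=\delta(b_i)=\delta(v)=\delta(w)=(1,0),\qquad
\delta(e_i)=(0,1),\qquad \delta(z)=(2,-c).
$$
Both monoids span pointed cones, since $c\delta_1+\delta_2$ is
positive on the generators.

Call a nonnegative linear combination of the generators
\emph{reduced} if, for each of the defining relations, some generator
on its left hand side has coefficient $0$. Note that the left hand
sides involve pairwise disjoint sets of generators.

\begin{lem}\label{constr}
Let $(S,\Lambda)$ be $(T,L)$ or $(T^+,L^+)$, and let
$M=\{x\in S:\delta_1(x)=\delta_2(x)\}$, graded by $\delta_1$.
\begin{enumerate}
\item $S=\cn(S)\cap\Lambda$, and every element of $S$ has a unique
reduced representation. Its coefficients are integers.
\item $\relint(S)=y+S$, where $y=z+e_0+\dots+e_m$ for $S=T$, and
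$y=w+e_0$ for $S=T^+$.
\item $M\cong E(Q)$ for a lattice polytope $Q$ of dimension
$\rank\Lambda-2$ that has no holes of degree $\ge m(c-1)$. If
$y\in M$, then $\relint(M)=y+M$.
\item One has
$$
E(Q,k)=\sum_{0\le 2j\le k}\beta_{k-2j}\binom{k+jc+m}{m},
$$
where the series $G(t)=\sum_i\beta_it^i$ is
$$
\frac{(1+t)^{m+1}}{(1-t)^{m+1}}\ \text{ for }S=T,\qquad
\frac{(1+t)^{m+1}(1+t+t^2)}{(1-t)^{m+2}}\ \text{ for }S=T^+.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given a nonnegative real combination of the generators, apply the
largest possible multiple of each relation from left to right, first
\eqref{rel1} and then \eqref{rel2}. The result is reduced. If one
generator is omitted from each left hand side, the remaining ones
generate $\Lambda$ and their number is $\rank\Lambda$, so they are a
basis. Hence a reduced representation of a point of $\Lambda$ has
integer coefficients, and $S=\cn(S)\cap\Lambda$.

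By counting ranks, the defining relations span all linear relations
among the generators. So two reduced representations of the same
point differ by a linear combination of them. The $i$th relation
\eqref{rel1} cannot occur in this combination, since otherwise $a_i$
and $b_i$ would both have positive coefficients in one of the two
representations. Then \eqref{rel2} cannot occur for the same reason.

(ii) Counting reduced representations, we get
\begin{equation}\label{series}
H(X)=\sum_{x\in S}X^x=\frac{\prod_\ell(1-X^{\ell})}{\prod_g(1-X^g)},
\end{equation}
where $g$ runs through the generators and $\ell$ through the left
hand sides of the relations. By Stanley's reciprocity theorem for the
lattice points of a pointed rational cone \cite{St}, the generating
function of $\relint(S)$ is $(-1)^{\rank\Lambda}H(X^{-1})$. This
equals $X^yH(X)$ with $y=\sum g-\sum\ell$, the sum of the generators
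that occur in no left hand side.

(iii) The form $\delta_1-\delta_2$ takes both signs on $S$. Therefore
$M$ is the set of lattice points in a rational cone of dimension
$\rank\Lambda-1$, and $\relint(M)=M\cap\relint(S)$. This gives the
last assertion. An element $x\in M$ of degree $k$ is the sum of $jz$,
of $k-2j$ generators of bidegree $(1,0)$, and of
$\sum_i\alpha_ie_i$ with $\sum_i\alpha_i=k+jc$. Choose such a
representation with $j$ minimal. If $j\ge1$, then \eqref{rel1} shows
$\alpha_i\le c-1$ for all $i$. Thus $k+c\le(m+1)(c-1)$, that is,
$k<m(c-1)$. For $k\ge m(c-1)$ we therefore have $j=0$, and $x$ is a
sum of $k$ elements of bidegree $(1,1)$. In particular, $\cn(M)$ is
generated by $M_1$, and $Q=\conv(M_1)$ has the required properties.

(iv) By \eqref{series}, the bigraded Hilbert series of $S$ is
$$
\frac{G(t_1)}{(1-t_2)^{m+1}(1-t_1^2t_2^{-c})},
$$
and $E(Q,k)$ is the coefficient of $t_1^kt_2^k$.
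\end{proof}

We write $Q_{m,c}$ for the polytope obtained from $T$, and $P_m$ for
the one obtained from $T^+$. All of them are very ample. The polytope
$Q_{m,c}$ has dimension $2m+1$ and is Gorenstein for $c=m-1$. The
polytope $P_m$ has dimension $2m+2$ and is reflexive, because
$\delta(w+e_0)=(1,1)$. For $m=1$ the polytopes $Q_{m,c}$ are
segmental fibrations over a square, and our construction extends the
segmental fibrations of \cite{BDGM,LM} to fibers of higher
dimension.

\begin{lem}\label{values}
Let $H_m(t)=\sum_ih_it^i$, where $(h_i)=h(P_m)$. Then:
\begin{enumerate}
\item $H_m(1)=O(m^m)$ as $m\to\infty$.
\item $H_m(-1)=\bigl(m^{m+1}-(-2)^{m+1}\bigr)/(m+2)$.
\item $H_m(t)=o(m^m)$ for every fixed complex number $t\neq\pm1$ with
$|t|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u=1+\xi$, and let $[\xi^m]$ denote the coefficient of $\xi^m$ in
a power series. Inserting $\binom{k+jm+m}{m}=[\xi^m]u^{k+jm+m}$ in
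Lemma \ref{constr}(iv) and summing over $k$ and $j$, we find
\begin{equation}\label{Hm}
H_m(t)=(1-t)^{2m+3}\,[\xi^m]\Phi,\qquad
\Phi=\frac{u^m(1+tu)^{m+1}(1+tu+t^2u^2)}{(1-tu)^{m+2}(1-t^2u^{m+2})}.
\end{equation}
Both sides are rational functions of $t$, so the identity holds for
all $t\neq\pm1$.

For (i) and (ii) substitute $t=\pm(1-\varepsilon)$ and
$\xi=\varepsilon\eta$. Then $[\xi^m]=\varepsilon^{-m}[\eta^m]$, and
$$
1\mp tu=\varepsilon(1-\eta+\varepsilon\eta),\qquad
1-t^2u^{m+2}=\varepsilon\bigl(2-(m+2)\eta+O(\varepsilon)\bigr).
$$
The two factors in brackets do not vanish at $\varepsilon=\eta=0$. So
we can let $\varepsilon\to0$ in \eqref{Hm}. The upper sign gives
\begin{align*}
H_m(1)&=[\eta^m]\frac{3\cdot2^{m+1}}{(1-\eta)^{m+2}(2-(m+2)\eta)}
=3\sum_{j=0}^m\binom{m+1+j}{j}2^j(m+2)^{m-j}\\
&\le3(m+2)^m\Bigl(1-\frac2{m+2}\Bigr)^{-(m+2)}=O(m^m).
\end{align*}
The lower sign gives
$$
H_m(-1)=[\eta^m]\frac{2^{m+1}(1-\eta)^{m+1}}{2-(m+2)\eta}
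=\sum_{j=0}^m\binom{m+1}{j}(-2)^j(m+2)^{m-j},
$$
and (ii) follows from the binomial theorem.

For (iii) write $t^2=e^{\mathrm i\psi}$ with $0<|\psi|\le\pi$. Since
$|1-t^2|=2\sin(|\psi|/2)<|\psi|$, we can choose a radius $\varrho$
with $|1-t^2|<\varrho<|\psi|$. Substitute $\xi=\eta/m$. As
$m\to\infty$, the functions
$$
u^m,\qquad\Bigl(\frac{1+tu}{1+t}\Bigr)^{m+1},\qquad
\Bigl(\frac{1-tu}{1-t}\Bigr)^{m+2},\qquad 1-t^2u^{m+2}
$$
converge uniformly on the disc $|\eta|\le\varrho$ to
$$
e^\eta,\qquad e^{t\eta/(1+t)},\qquad e^{-t\eta/(1-t)},\qquad
1-e^{\mathrm i\psi+\eta}.
$$
None of the limits has a zero in the disc. Hence, for large $m$, the
function $\Phi$ is holomorphic on $|\xi|\le\varrho/m$ and bounded
there by $C\,|1+t|^m/|1-t|^m$, with $C$ independent of $m$. Cauchy's
estimate and \eqref{Hm} yield
$$
|H_m(t)|\le8C\,m^m\Bigl(\frac{|1-t^2|}{\varrho}\Bigr)^m=o(m^m).
\qedhere
$$
\end{proof}

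As a check, Lemma \ref{constr}(iv) gives $h(P_1)=(1,7,11,7,1)$ and
$h(P_2)=(1,17,66,96,66,17,1)$. The alternating sums are $-1$ and $4$,
in agreement with (ii).

\begin{proof}[Proof of Theorem \ref{main_ex}]
Let $\mu_m$ be the largest entry of $h(P_m)$, and $\nu_m$ the number
of peaks. The entries are the Fourier coefficients of $H_m$ on the
unit circle, so
$$
\frac{\mu_m}{m^m}\le\frac1{2\pi}\int_0^{2\pi}
\frac{|H_m(e^{\mathrm i\varphi})|}{m^m}\,d\varphi .
$$
Since the $h_i$ are nonnegative, the integrand is at most
$H_m(1)/m^m$, which is bounded by Lemma \ref{values}(i). It tends to
$0$ almost everywhere by Lemma \ref{values}(iii). Dominated
convergence shows $\mu_m=o(m^m)$.

On the other hand, evaluating $(1-t)H_m(t)$ at $t=-1$ gives
$$
2\,|H_m(-1)|\le\sum_{i\in\Z}|h_i-h_{i-1}|\le2\nu_m\mu_m .
$$
By Lemma \ref{values}(ii) we have $H_m(-1)/m^m\to1$. Therefore
$\nu_m\to\infty$.
\end{proof}

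The next corollary shows that the Lefschetz property \eqref{lef} is
lost as soon as $d+3$ is replaced by $d+4$.

\begin{cor}\label{sharp}
The polytope $Q=Q_{5,4}$ is Gorenstein with $d=11$ and $s=10$, and it
has no holes of degree $\ge d+4$. Let $A$ be the quotient of
$K[E(Q)]$ by any linear system of parameters, over any field $K$.
Then no linear form induces an injection $A_4\to A_5$.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{constr}: we have
$\deg y=2$ and $m(c-1)=15$. The point $3y=3z+3e_0+\dots+3e_5$ has no
other representation as a sum of generators of $T$. In fact, any such
representation reduces to this one, but a reduction step by
\eqref{rel1} would make the coefficient of some $e_i$ at least $4$.
Every element of degree~$1$ involves an $a_i$ or a $b_i$, so
$3y\notin M_1+M$. Thus $A_6\neq A_1A_5$, and no linear form maps
$A_5$ onto $A_6$. As $A$ is Gorenstein of socle degree $10$, the claim
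follows by duality.
\end{proof}

\begin{rem}\label{notM}
Let $\Delta$ be the convex hull of the unit vectors in $\R^{m^2}$ and
the negative of their sum. It is reflexive and integrally closed, and
has $m^2+2$ lattice points. The product $P=P_m\times\Delta$ is
reflexive of dimension $>m^2$ and has no holes of degree $\ge m^2-m$.
So Theorem \ref{main_pol} applies, and $h(P)$ is unimodal. By Lemma
\ref{constr}(iv), $E(P,1)$ grows polynomially in $m$, whereas
$E(P,2)\ge\binom{2m+2}{m}$. For large $m$ it follows that
$h_2>\binom{h_1+1}{2}$. Then neither $h(P)$ nor $g(P)$ is an
$M$-sequence. Hence $h(P)$ is not the $h$-vector of an integrally
closed polytope, and the last assertion of Theorem \ref{main_pol}
needs an additional hypothesis.
\end{rem}

\begin{rem}\label{five}
For the $5$-dimensional very ample polytope $Q_{2,c}$ we have
$(\beta_0,\dots,\beta_4)=(1,6,18,38,66)$, and $h_5=0$ since interior
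points have degree $\ge2$. Lemma \ref{constr}(iv) gives
$$
h(Q_{2,c})=\Bigl(1,\ 12,\ 15+\tbinom{c+4}{2},\ 6c+6,\
\tbinom{c+1}{2}\Bigr).
$$
For $c=13$ this is $(1,12,151,84,91)$. Unimodality is violated at an
index $>d/2$, which answers \cite[Question 1.4]{HKN}. There is no
very ample example with $d\le4$. Indeed, a very ample polytope has
$h_1\ge1$ unless it is a unimodular simplex. Unimodality then follows
from the known inequalities $h_d\le h_1$, $h_1\le h_i$ for $1\le i<d$
if $h_d>0$, and $h_2\ge h_3$ if $d=4$; see \cite[Section 2.2]{FH}.
\end{rem}

We close with what is not decided here. Corollary \ref{sharp} shows
that $d+3$ is optimal for the Lefschetz property, but we do not know
whether it is optimal for unimodality itself; for $P_m$, Lemma
\ref{constr} excludes holes only from degree about $d^2/4$ on. We
have not determined the smallest $m$ for which $h(P_m)$ is not
unimodal. Finally, the case of smooth Gorenstein polytopes remains
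open. A smooth counterexample would refute Oda's conjecture that
smooth polytopes are integrally closed, and by Theorem \ref{main_pol}
it would have a hole in the interior of $(d+3)P$.

\end{document}
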